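\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{Beyond Merge-and-Reduce:\\ Optimal Black-Box Sparsification in Insertion-Only Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much space a black-box streaming algorithm for sparsification needs, relative to the offline size. Consider any family of nonnegative functions whose sums have $\delta$-sparsifiers with $s(\delta)$ terms. Examples are graph and hypergraph energies, subspace embeddings and clustering costs. On $N$ items, the classical merge-and-reduce method stores $O(\log N\cdot s(\eps/\log N))$ of them. We show that $O(s(\eps/\log N))$ items suffice whenever $s$ grows polynomially in $1/\delta$, with no assumption on the structure of the family. Thus the Greenwald--Khanna bound for quantiles is a special case of a bound that holds for all such problems. Our summary is fully mergeable, keeps $O(1)$ words per item, never returns a wrong answer, and aborts with probability exponentially small in its size. It can be made deterministic if only stored items are counted. We prove a matching lower bound for every rate $s(\delta)=D/\delta^p$ with $p\ge1$. We also show that black-box algorithms that are allowed to err must store $\Omega(s(\eps/\log\log D))$ items. So the iterated logarithms in recent streaming sparsifiers cannot be removed by any generic method.
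\end{abstract}

\section{Introduction}
A sparsifier replaces a long sum of nonnegative functions by a short reweighted sub-sum that has nearly the same value everywhere. Spectral sparsifiers of graphs and hypergraphs have this form. So do $\ell_p$ subspace embeddings by row selection, coresets for clustering, and quantile summaries. For many of these problems the offline size is now known exactly or almost exactly \cite{BSS12,RR26,LZ26}.

\paragraph{Data streams.}
The standard way to move an offline bound to a stream is merge-and-reduce \cite{BS80,HM04,ACH13}. The stream is cut into blocks, and sparsifiers of the blocks are combined along a binary tree of height $h\approx\log N$. This costs twice. Errors add up along the tree, so each sparsifier must have accuracy $\eps/h$. In addition, one sparsifier is held at each of the $h$ levels. The total is $h\cdot s(\eps/h)$ items.

Cohen-Addad, Woodruff, Xie and Zhou \cite{CWXZ25} ask whether sparsification needs more space in a stream than offline. For graphs and hypergraphs they first shorten the stream by online sampling. This makes $h$ an iterated logarithm, but both costs remain. For quantiles, on the other hand, Greenwald and Khanna \cite{GK01} avoid the second cost, by an argument that relies on the order of the real line. This leads to the following question.
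\begin{center}
\emph{If all we know about a problem is its offline sparsifier size,\\ how much space does it need in a stream?}
\end{center}

\subsection{Our Contributions}
We show that the second cost of merge-and-reduce can be avoided and that the first cannot.

\paragraph{Sparsification problems.}
A \emph{family} assigns to every item $e$ a function $f_e:X\to\R_{\ge0}$ on a set $X$ of queries. For a finitely supported vector $w$, let $F_w=\sum_e w_ef_e$. A \emph{$\delta$-sparsifier} of $w\ge0$ is a vector $w'\ge0$, supported inside the support of $w$, with $|F_{w'}-F_w|\le\delta F_w$ at every query. The family has \emph{offline size} $s(\cdot)$ if for every $\delta\in(0,1)$, every $w\ge0$ has a $\delta$-sparsifier with at most $s(\delta)$ nonzero entries. We put $s(\delta)=0$ for $\delta\ge1$ and
\[s^*(\delta)=\sum_{i\ge0}s(2^i\delta).\]
If $s(\delta)=D/\delta^p$ for a constant $p>0$, then $s^*(\delta)=O(s(\delta))$. For any nonincreasing $s$ we have $s^*(\delta)\le s(\delta)\log_2(2/\delta)$.

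\begin{theorem}[Streaming and mergeable sparsification]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Consider a family of offline size $s$, let $\eps\in(0,1)$, and let $N$ and $K\ge2$ be integers with
\[K\ge s^*(c\eps/h),\qquad\text{where } h=\lceil\log_2(2+N/K)\rceil.\]
Then there is a summary with fewer than $K$ items that supports insertions and arbitrary merges of at most $N$ weighted items in total. It comes in two versions.
\begin{enumerate}
\item The randomized version keeps $O(h+\log\frac1\eps)$ bits per stored item, besides the item and its input weight. Until it aborts, it always holds an $\eps$-sparsifier of its input. On any fixed sequence of operations it aborts with probability at most $e^{-cK}$.
\item The deterministic version always provides an $\eps$-sparsifier and never aborts. It uses further memory, which contains no items and which we do not bound.
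\end{enumerate}
\end{theorem}

For $s(\delta)=D/\delta^p$ the size is $O(Dh^p/\eps^p)$, against $O(Dh^{p+1}/\eps^p)$ for merge-and-reduce. We know of no earlier reduction that assumes only an offline bound, never errs, and improves on merge-and-reduce. Figure~\ref{fig:results} lists some instances.

\begin{figure}[!htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Problem}&\textbf{Offline}&\textbf{Merge-and-reduce}&\textbf{Theorem~\ref{thm:main}}\\\hline\hline
Any family&$D/\eps^p$&$Dh^{p+1}/\eps^p$&$Dh^p/\eps^p$\\\hline
Graph spectral \cite{BSS12}&$n/\eps^2$&$nh^3/\eps^2$&$nh^2/\eps^2$\\\hline
Hypergraph spectral \cite{LZ26}&$n\log n/\eps^2$&$nh^3\log n/\eps^2$&$nh^2\log n/\eps^2$\\\hline
$\ell_1$ subspace embedding \cite{RR26}&$n/\eps^2$&$nh^3/\eps^2$&$nh^2/\eps^2$\\\hline
Quantiles, $f_e(x)=1+\mathbf 1[e\le x]$&$1/\eps$&$h^2/\eps$ \cite{MRL98}&$h/\eps$, as in \cite{GK01}\\\hline
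\end{tabular}
\caption{Stored items, up to constant factors, for summaries that never err. Here $h=O(\log N)$, and $n$ is the number of vertices or the dimension.}
\label{fig:results}
\end{figure}

\paragraph{Optimality.}
A \emph{black-box} algorithm learns about the family only through the items it currently stores (Definition~\ref{def:bb}). Merge-and-reduce and both of our versions are black-box. An algorithm has \emph{zero error} if it never returns a wrong answer and aborts with probability at most $1/2$ on each input. Deterministic algorithms are included.

\begin{theorem}[Lower bounds]\label{thm:lower}
For every $p\ge1$ there is a constant $C$ such that the following holds. Let $\eps\in(0,\frac1{16}]$, let $h\ge1$ be an integer, let $D\ge C$, and put $K_0=D(h/\eps)^p$. Consider a black-box algorithm that computes an $\eps$-sparsifier of streams of at most $2^hK_0$ items, for all families of offline size $D/\delta^p$.
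\begin{enumerate}
\item If it has zero error, it must be able to store $K_0/C$ items.
\item If $\log\log D\ge C(h+\log\frac1\eps)$, the same holds even if it is only correct with probability $1/2$.
\end{enumerate}
\end{theorem}

On streams of this length, Theorem~\ref{thm:main} stores $O(K_0)$ items. So the zero-error black-box complexity is $\Theta(s(\eps/h))$ at every rate $p\ge1$. By part~2, for fixed $\eps$ no black-box algorithm, even one that may err, can do with $o(s(\eps/\log\log D))$ items. This already holds for streams of length $D\cdot\poly(\log D)$, where Theorem~\ref{thm:main} matches it. Streams that exceed the offline size by a polylogarithmic factor are exactly what online sampling produces.

\paragraph{Hypergraph sparsification.}
Here $f_e(x)=\max_{u,v\in e}(x_u-x_v)^2$ for $x\in\R^n$, and the stream has $m$ hyperedges. Since $m$ can be exponential in $n$, the factor saved in the first bound below can be of order $n$.

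\begin{corollary}[Streaming hypergraph sparsification]\label{cor:hyper}
There is a zero-error mergeable $\eps$-spectral sparsifier with $O(\eps^{-2}n\log n\log^2m)$ hyperedges. For polynomially bounded integer weights, there is a streaming algorithm that succeeds with probability $1-1/\poly(n)$ and stores $O(\eps^{-2}n\log n(\log\log m)^2)$ hyperedges, in addition to the working memory of the online sampler of \cite{CWXZ25}.
\end{corollary}

\paragraph{What we do not prove.}
We count the memory kept between updates. We do not bound the time or scratch space of an update, which computes volumes of convex bodies of dimension less than $2K$. Our constants are large and not optimized. Theorem~\ref{thm:lower} concerns black-box algorithms. It gives no lower bound in bits for a specific problem such as graph sparsification, where algorithms that use the structure and may err can do better than the first bound above. We leave open whether a deterministic algorithm can match Theorem~\ref{thm:main} with $O(1)$ words per item for all families.

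\subsection{Related Work}
\paragraph{Avoiding merge-and-reduce.}
Earlier improvements use randomness together with extra structure. They include resparsification for matrices \cite{KPPS17}, sensitivity sampling for clustering \cite{BFL16}, and random compaction for quantiles and low-discrepancy classes with additive error \cite{KLL16,KL19}. Online sampling is studied in \cite{CMP20,GKP26}. Placing it in front of merge-and-reduce is due to \cite{CWZ23}, and this framework is used in \cite{CWXZ25} and, with compact encodings, in \cite{WWXZ26}. Theorem~\ref{thm:main} can replace its second stage.

\paragraph{Ideas that we borrow.}
Letting the age of an item determine how much error it may cause comes from \cite{GK01}. Large convex bodies of reweightings are a standard source of partial colorings \cite{Gia97}, and Reis and Rothvoss \cite{RR26} obtain sparsifiers from such bodies by studying their coordinate sections. We need the converse implication, which is related to the volume bounds for hereditary discrepancy in \cite{DNTT18}. Fixing a point of a convex body one coordinate at a time is the idea behind Knothe's map \cite{Kno57}. Our lower bound model extends that of Cormode and Vesel\'y \cite{CV20}, who proved that the bound of \cite{GK01} is optimal for deterministic comparison-based algorithms. Like them, we use indistinguishable streams and average the space over time. Passing to randomized algorithms by means of very short streams goes back to \cite{KLL16}.

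\section{Preliminaries}
Inequalities between functions on $X$ are pointwise. Repeated copies of an item are treated as different items, which does not affect the offline size. An insertion is a merge with a summary that has a single item.

\begin{definition}[Black-box algorithm]\label{def:bb}
The algorithm has $K$ cells, each holding one item, and unlimited other memory. It knows $N$, $\eps$ and $s$. An arriving item is put in a cell, and an item that leaves its cell cannot be recovered. The algorithm's only access to the family is the \emph{trace} $\{(f_e(x))_{e\in S}:x\in X\}$ on the set $S$ of items currently in cells. Its output is a weighting of these items.
\end{definition}

The trace determines all sparsifiers of all weightings of $S$. For quantiles it amounts to the results of comparisons.

\paragraph{Convex geometry.}
Let $S$ be a set of size $k$ and let $Q=[-1,1]^S$. For $J\subseteq S$, let $P_J$ be the projection onto the coordinate subspace $\R^J$. Volumes are taken in the relevant coordinate subspace, and a point has $0$-dimensional volume $1$. The following facts are classical; the second is a weak form of an inequality of Rogers and Shephard \cite{RS58}.

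\begin{fact}\label{fact:vol}
Let $A,A'\subseteq\R^S$ be convex bodies symmetric about the origin. Then
\begin{enumerate}
\item $\vol(A\cap A')\vol(A+A')\ge\vol(A)\vol(A')$;
\item $\vol(A)\ge2^{-k}\vol(A\cap\R^J)\vol(P_{S\setminus J}A)$ for every $J\subseteq S$;
\item $\vol(A+Q)=\sum_{J\subseteq S}2^{|J|}\vol(P_{S\setminus J}A)$.
\end{enumerate}
\end{fact}
\begin{proof}
The function $z\mapsto\vol(A\cap(A'+z))$ has integral $\vol(A)\vol(A')$ and support $A+A'$. It is even, so by the Brunn--Minkowski inequality it is largest at $0$. This gives (1). For (2), the fiber of $A$ over any point of $\frac12P_{S\setminus J}A$ contains a translate of $\frac12(A\cap\R^J)$. For (3), add the $k$ segments of $Q$ one at a time. Adding a coordinate segment increases the volume by twice the volume of the projection along it.
\end{proof}

\section{From Sparsifiers to Volume}
In this section we use the offline bound, for the only time. We show that it forces the set of harmless reweightings to be large. For $u\in\R_{\ge0}^S$, define the seminorm
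\[\|y\|_u=\inf\Big\{\lambda\ge0:\Big|\sum_{e\in S}y_eu_ef_e\Big|\le\lambda F_u\Big\}.\]
Since the functions are nonnegative, $\|y\|_u\le\|y\|_\infty$.

\begin{lemma}[Volume]\label{lem:vol}
If $k=|S|\ge s^*(\delta)$, then $\vol\{y\in Q:\|y\|_u\le\delta\}\ge2^{-7k}$ for every $u\ge0$.
\end{lemma}
\begin{proof}
Let $z\in[0,1]^S$ and $\gamma>0$. Sparsifying the weights $(z_eu_e)_e$ gives $z'\ge0$ with at most $s(\gamma)$ nonzero entries, supported inside the support of $z$, such that $\|z-z'\|_u\le\gamma$. For $\gamma\ge1$ we take $z'=0$. We may set $z'_e=0$ whenever $u_ef_e$ is identically zero. The other entries satisfy $z'_eu_ef_e\le2F_u$. Hence all entries are at most some $B\ge1$ that does not depend on $z$ or $\gamma$. Let
\[A=\{y\in[-B,B]^S:\|y\|_u\le\delta\}.\]
This is a symmetric convex body. We first show that
\begin{equation}\label{eq:sections}
v(J):=\vol(A\cap\R^J)\ge2^{-5k}\qquad\text{for every }J\subseteq S.
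\end{equation}

We build a chain $J=J_0\supseteq J_1\supseteq\cdots$. Given $J_i$, apply the observation above with $\gamma=2^i\delta$ to all $z\in[0,1]^{J_i}$. There are at most $2^{|J_i|}$ possible supports for $z'$. So for some $J_{i+1}\subseteq J_i$ with $|J_{i+1}|\le s(2^i\delta)$, the compact set of those $z$ that admit such a $z'\in[0,B]^{J_{i+1}}$ has volume at least $2^{-|J_i|}$. This set lies in a unit cube, so its projection onto $J_i\setminus J_{i+1}$ has volume at least $2^{-|J_i|}$ too. For each such $z$, the vector $2^{-i}(z-z')$ lies in $A\cap\R^{J_i}$ and equals $2^{-i}z$ outside $J_{i+1}$. Fact~\ref{fact:vol}(2), applied in $\R^{J_i}$, now gives
\[v(J_i)\ge2^{-|J_i|}\cdot v(J_{i+1})\cdot2^{-|J_i|}\,2^{-i|J_i\setminus J_{i+1}|}.\]
The chain reaches $\emptyset$ once $2^i\delta\ge1$. Moreover,
\[\sum_{i\ge0} i\,|J_i\setminus J_{i+1}|=\sum_{i\ge1}|J_i|\le s^*(\delta)\le k.\]
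Multiplying the inequalities for all $i$ proves \eqref{eq:sections}.

By \eqref{eq:sections} and Fact~\ref{fact:vol}(2), every coordinate projection of $A$ has volume at most $2^{6k}\vol(A)$. By Fact~\ref{fact:vol}(3), $\vol(A+Q)\le3^k2^{6k}\vol(A)$. Finally, Fact~\ref{fact:vol}(1) gives $\vol(A\cap Q)\ge2^k3^{-k}2^{-6k}\ge2^{-7k}$.
\end{proof}

\section{Streaming Algorithm}
Merge-and-reduce sparsifies each level separately, so each level must be large enough to be sparsified alone. We reweight all levels together in small steps, which we call \emph{ticks}. Old items move slowly and young items move quickly. Then Lemma~\ref{lem:vol} is needed only for the memory as a whole.

The difficulty is that an old item makes progress only if it keeps its direction for many ticks, while the young items around it change. We give each item a sign that says which way it should move, and the item keeps this sign for a period called a \emph{leg}. In each tick the moves are chosen in the order in which the legs end. As a result, the sign of a leg has no effect on anything that is decided before that leg ends. The sign is therefore still a fair coin with respect to all the ticks in which it is used.

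\subsection{The Algorithm}
We fix
\[\kappa=2^{-21},\quad M=2^{112},\quad c=\frac1{12M},\quad\delta=\frac{c\eps}h,\quad q=\Big\lceil\frac1\delta\Big\rceil,\quad L=\Big\lceil\frac{2M}\delta\Big\rceil.\]

\paragraph{Levels and legs.}
A summary is a list $S$ of items. Each item $e$ has a level $j_e\in\{0,\dots,h\}$, a base weight $b_e$ and a multiplier $\rho_e$. Its weight is $w_e=b_e\rho_e$. A new item starts at level $0$, with $b_e$ equal to its input weight. Level $j$ lasts for $L_j=2^jL$ ticks and starts with $\rho_e=1$. In each of these ticks, $\rho_e$ changes by $v_jy_e$, where $v_j=M/L_j$ and $y_e\in[-1,1]$. Hence $\rho_e\le1+M\le2M$.

A level is divided into legs. A leg starts with some multiplier $\bar\rho_e>\delta$ and receives a uniformly random sign $\sigma_e\in\{-1,1\}$. Its \emph{nominal length} is
\[\lambda=\frac{\bar\rho_e}{2v_j}\in[1,L_j].\]
It lasts for $\lfloor\lambda\rfloor$ ticks, or until the level ends if that is sooner. During the leg, $\rho_e$ stays in $[\bar\rho_e/2,3\bar\rho_e/2]$. In particular, weights are always positive.

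\paragraph{Admissible moves.}
A tick takes place only when $k=|S|\ge K$. Put $u_e=v_{j_e}b_e$ and $u'_e=(h-j_e)u_e$, and let
\[P=\Big\{y\in Q:\ \|y\|_u\le\delta,\ \ \|y\|_{u'}\le\delta,\ \ \sum_{e\in S}y_e/\sqrt{\bar\rho_e}\le0\Big\}.\]
By Lemma~\ref{lem:vol} and Fact~\ref{fact:vol}(1), the first two constraints define a symmetric body of volume at least $2^{-14k}/4^k$. The third keeps half of it, so $\vol(P)\ge2^{-17k}$. Take a uniform point of $P$ and round each coordinate down to a multiple of $1/q$. Let $\mu$ be the resulting distribution. Every $y$ in the support of $\mu$ lies in $Q$ and satisfies
\begin{equation}\label{eq:adm}
\|y\|_u\le2\delta,\qquad\|y\|_{u'}\le2\delta,\qquad\sum_{e\in S}y_e/\sqrt{\bar\rho_e}\le0,\qquad\mu(y)\le(2^{17}/q)^k.
\end{equation}
The merge operation is Algorithm~\ref{alg:main}. Each pass through its main loop is one tick. A query is answered with the current weights.

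\begin{algorithm}[!htb]
\caption{Merging two summaries}\label{alg:main}
\begin{algorithmic}[1]
\State Let $S$ be the concatenation of the two lists
\While{$|S|\ge K$}
\State Compute $\mu$
\For{$e\in S$, by increasing number of ticks left in its leg, with ties in list order}
\State Let $\nu_e$ be the law of coordinate $e$ under $\mu$, given the coordinates already chosen
\State Let $y_e$ be the smallest $a$ that maximizes $\sigma_ea/\kappa+\ln\nu_e(a)$
\State $\rho_e\gets\rho_e+v_{j_e}y_e$
\EndFor
\For{each $e$ whose leg has ended}
\If{$\rho_e\le\delta$} delete $e$
\Else
\If{its level has ended}
\State Abort if $j_e=h$
\State $b_e\gets w_e$, rounded down to the input weight of $e$ times a power of $1+\delta$
\State $\rho_e\gets1$, \ $j_e\gets j_e+1$
\EndIf
\State Start a new leg for $e$, with a fresh sign
\EndIf
\EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}
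The approximation guarantee does not depend on the signs. The second constraint in \eqref{eq:adm} prevents weight from flowing back to low levels, where it would be charged again.

\begin{lemma}[Correctness]\label{lem:correct}
If every tick uses a vector in the support of its distribution $\mu$, then the weights of a summary form an $\eps$-sparsifier of its input at all times.
\end{lemma}
\begin{proof}
Let $F$ be the weighted sum of the functions of all input items of the summary. Let $\Theta$ be the sum of $b_ef_e$ over all occasions in its history on which an item started a level, with $b_e$ the base weight for that level. Level $j$ has at most $L_j$ ticks, in each of which $u_e=Mb_e/L_j$. Therefore
\begin{equation}\label{eq:toll}
\sum_{\text{ticks}}F_u\le M\Theta.
\end{equation}

Let $G=\sum_{e\in S}(h-j_e)w_ef_e\ge0$. The functions $F$, $\Theta$ and $G$ are additive under concatenation. We track $G+\Theta$.
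\begin{itemize}
\item A new item of weight $w_e$ adds $(h+1)w_ef_e$.
\item A tick adds $\sum_ey_eu'_ef_e\le2\delta F_{u'}\le2\delta hF_u$.
\item Moving from level $j$ to $j+1$, with old weight $w_e$ and new base weight $b_e\le w_e$, adds $(h-j)(b_e-w_e)f_e\le0$.
\item A deletion does not increase $G+\Theta$.
\end{itemize}
With \eqref{eq:toll}, this gives $\Theta\le(h+1)F+2\delta hM\Theta$. Since $2\delta hM\le1/2$ and $h\ge1$, we get $\Theta\le4hF$.

The error has three sources. Ticks contribute at most $2\delta M\Theta$, by \eqref{eq:adm} and \eqref{eq:toll}. A deletion loses at most $\delta b_ef_e$ for the current base weight, and a rounding loses at most $\delta b_ef_e$ for the new one. So each of these two sources contributes at most $\delta\Theta$. Altogether, $|F_w-F|\le3\delta M\Theta\le12\delta MhF=\eps F$.
\end{proof}

\subsection{Bounding the Number of Ticks}
It remains to show that no item outlives level $h$. For a leg $\ell$, let $Y_\ell$ be the sum of the values $y_e$ over its ticks. We bound $\sum_\ell|Y_\ell|$ from above and from below, and the two bounds conflict if there are too many ticks.

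The upper bound is deterministic. It says that weights cannot keep moving far without reaching zero.

\begin{lemma}[Little net movement]\label{lem:upper}
Stop an execution on at most $N$ items after any tick, cutting short the legs in progress. Let $Z$ be the sum of $|S|$ over all ticks so far. If every tick satisfies \eqref{eq:adm}, then
\[\sum_\ell|Y_\ell|\le12M^{-1/4}(2Z+NL).\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the sum of $L_{j}$ over all pairs $(e,j)$ such that item $e$ has started level $j$. An item that has started levels $0,\dots,j$ has taken part in at least $(2^j-1)L$ ticks, and it contributes $(2^{j+1}-1)L$ to $\Lambda$. Hence $\Lambda\le2Z+NL$.

Within a level, every leg but the last has length at least half its nominal length $\lambda_\ell$. The last one has $\lambda_\ell\le L_j$. Hence $\sum_\ell\lambda_\ell\le3\Lambda$.

Consider a leg at level $j$ that takes the multiplier from $\bar\rho$ to $\rho=\bar\rho+v_jY_\ell\le3\bar\rho/2$. Taylor's theorem for the convex function $-\sqrt{\cdot}$ gives
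\[\sqrt{\bar\rho}-\sqrt\rho\ge-\frac{v_jY_\ell}{2\sqrt{\bar\rho}}+\frac{v_j^2Y_\ell^2}{15\bar\rho^{3/2}}.\]
Divide by $v_j$, and use $v_j/\bar\rho=1/(2\lambda_\ell)$ and $\bar\rho\le2M$, to obtain
\[\frac{Y_\ell^2}{30\sqrt{2M}\,\lambda_\ell}\le\frac{\sqrt{\bar\rho}-\sqrt\rho}{v_j}+\frac{Y_\ell}{2\sqrt{\bar\rho}}.\]
Now sum over all legs. Within a level, the first terms on the right telescope to at most $1/v_j=L_j/M$. The second terms, regrouped by tick, have a nonpositive sum by the third constraint in \eqref{eq:adm}. Thus $\sum_\ell Y_\ell^2/\lambda_\ell\le43\Lambda/\sqrt M$. By Cauchy--Schwarz, $\sum_\ell|Y_\ell|\le\sqrt{129}\,M^{-1/4}\Lambda$.
\end{proof}

The lower bound uses that $\mu$ is spread out. Each tick moves the items in the directions of their signs, up to one bias term per item.

\begin{lemma}[Progress in one tick]\label{lem:tick}
In every tick,
\[\sum_{e\in S}\sigma_ey_e\ge\kappa|S|+\sum_{e\in S}\sigma_ed_e,\]
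where $d_e\in[-1,1]$ depends only on $\nu_e$.
\end{lemma}
\begin{proof}
For $\sigma=\pm1$, let $\phi_e^\sigma=\max_a\{\sigma a/\kappa+\ln\nu_e(a)\}$. Put
\[\bar\phi_e=\frac{\phi_e^++\phi_e^-}2,\qquad d_e=\frac{\kappa(\phi_e^+-\phi_e^-)}2.\]
Since $\nu_e$ is supported in $[-1,1]$, we have $|d_e|\le1$. For every $a$,
\[\ln\nu_e(a)\le\min\{\phi_e^+-a/\kappa,\ \phi_e^-+a/\kappa\}=\bar\phi_e-|a-d_e|/\kappa.\]
Exponentiating and summing over the multiples $a$ of $1/q$ gives $1\le e^{\bar\phi_e}(2+2\kappa q)$. As $\kappa q\ge1$, we get $\bar\phi_e\ge-\ln(4\kappa q)$.

By the choice of $y_e$, we have $\sigma_ey_e/\kappa+\ln\nu_e(y_e)=\bar\phi_e+\sigma_ed_e/\kappa$. Also $\prod_e\nu_e(y_e)=\mu(y)\le(2^{17}/q)^{|S|}$. Summing over $e$,
\[\frac1\kappa\sum_e\sigma_e(y_e-d_e)\ge|S|\Big(\ln\frac q{2^{17}}-\ln(4\kappa q)\Big)=|S|\ln4\ge|S|.\qedhere\]
\end{proof}

\paragraph{Deferring the signs.}
We now describe an equivalent way to run Algorithm~\ref{alg:main}. The distribution $\mu$ and the order of the items in a tick depend only on levels, base weights, starting multipliers and leg lengths. These are all determined by legs that have already ended. So at a tick we may simply record $\mu$ and choose no coordinates.

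When a leg ends, we \emph{resolve} it: we choose its sign and compute its values $y_e$ for all of its ticks. Legs that end together are resolved in list order. This is possible for the following reason. Two legs that share a tick stay in the same summary, and lose ticks at the same rate, until one of them ends. So their order is the same in all the ticks they share, and it is the order in which they are resolved. If the execution is stopped, we resolve the unfinished legs of each summary in that same order.

Consequently, just before leg $\ell$ is resolved, the law $\nu_e$ is known for each of its ticks. Hence the number
\[\beta_\ell=\sum_{\text{ticks of }\ell}d_e\]
is known before the sign $\sigma_\ell$ is chosen. If each sign is a fresh fair coin, the deferred execution has the same distribution as Algorithm~\ref{alg:main}. Our \emph{deterministic version} is the deferred execution in which $\sigma_\ell=1$ if $\beta_\ell\ge0$ and $\sigma_\ell=-1$ otherwise. Its extra memory holds the recorded distributions and the coordinates fixed so far. It answers a query by resolving the unfinished legs in a scratch copy.

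\begin{lemma}[Number of ticks]\label{lem:time}
Let $T=\lceil NL/K\rceil$, and fix a sequence of operations on at most $N$ items. The deterministic version performs fewer than $T$ ticks in total. The randomized version does so with probability at least $1-e^{-\kappa^2K/16}$.
\end{lemma}
\begin{proof}
Carry out the merges one after another in the deferred execution. Stop after the $T$-th tick or at the end, whichever comes first, and resolve all unfinished legs. No abort occurs before we stop, since an abort needs $(2^{h+1}-1)L>T$ ticks.

Suppose that there are $T$ ticks. Each has $K\le|S|<2K$, so $Z\ge KT\ge NL$. By Lemmas~\ref{lem:tick} and~\ref{lem:upper},
\[\kappa Z+\sum_\ell\sigma_\ell\beta_\ell\le\sum_\ell\sigma_\ell Y_\ell\le36M^{-1/4}Z<\frac{\kappa Z}2.\]
Therefore
\begin{equation}\label{eq:bad}
\sum_\ell\sigma_\ell\beta_\ell<-\frac{\kappa KT}2.
\end{equation}
This is impossible in the deterministic version, where every term is nonnegative.

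In the randomized version, list the legs in the order of resolution. Each $\beta_\ell$ is determined by the earlier signs, and $\sigma_\ell$ is independent of them. Since $\cosh t\le e^{t^2/2}$, for every $\theta>0$ we have
\[\mathbb E\exp\Big(-\theta\sum_\ell\sigma_\ell\beta_\ell-\frac{\theta^2}2\sum_\ell\beta_\ell^2\Big)\le1.\]
Each $|\beta_\ell|$ is at most the length of its leg. These lengths are at most $T$ and sum to at most $2KT$, so $\sum_\ell\beta_\ell^2\le2KT^2$ always. With $\theta=\kappa/(4T)$, Markov's inequality bounds the probability of \eqref{eq:bad} by $\exp(-\kappa^2K/8+\kappa^2K/16)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both versions, every tick uses a vector in the support of $\mu$, so Lemma~\ref{lem:correct} gives correctness. An abort requires more than $T$ ticks, and $c\le\kappa^2/16$. So Lemma~\ref{lem:time} gives the claims about aborting. Every merge ends with fewer than $K$ items.

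For each item, the randomized version stores a level, two tick counters, a sign, and the numbers $b_e$, $\rho_e$ and $\bar\rho_e$. The counters are at most $L_h$. Each multiplier equals $1+v_ji/q$ for an integer $i$ with $|i|\le qL_h$. The base weight is the input weight times $(1+\delta)^i$ with $|i|=O(h\delta^{-1}\log\frac1\delta)$, because it changes by a factor between $\delta/2$ and $2M$ per level. All of this takes $O(h+\log\frac1\eps)$ bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
We may assume $m\ge n$. Liu and Zhang \cite{LZ26} prove that every weighted hypergraph on $n$ vertices has a $\delta$-spectral sparsifier with $O(\delta^{-2}n\log n)$ hyperedges. Theorem~\ref{thm:main} with $N=m$ gives the first claim.

For the second, the online algorithm of \cite[Theorem~1.5]{CWXZ25} selects $N=O(\eps^{-2}n\log n\log m\log r)$ weighted hyperedges that form an $\eps/3$-sparsifier with probability $1-1/\poly(m)$. Here $r\le n$ is the rank. Its choices are independent of our signs. Feeding its output to Theorem~\ref{thm:main} with accuracy $\eps/3$ gives $h=O(\log\log m)$.
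\end{proof}

\section{Lower Bounds}
In this section we prove Theorem~\ref{thm:lower}. We attach a hidden bit to each dyadic block of the stream. The bit of a block shows up in the trace only after a delay proportional to the length of the block. To learn it, the algorithm must keep an item of the block for that long. At any moment only about $hk$ blocks are waiting, where $k$ is the delay factor, and this keeps the offline size small.

\subsection{The Hard Families}
Fix an integer $k\ge h^{p-1}/\eps^p$. Put $\alpha=16\eps/h$, $n_0=k2^h$ and $N_0=2n_0$. The items are $1,\dots,N_0$, and they arrive in this order with unit weights. For each $j\in\{0,\dots,h-1\}$, partition $\{1,\dots,n_0\}$ into intervals of length $2^j$, called \emph{blocks}. There are fewer than $N_0$ blocks, and their total length is $hn_0$. A block $I$ is \emph{sealed} at time
\[t(I)=\max I+k|I|\le N_0.\]

Each assignment $z$ of bits to the blocks defines a family. A query is a pair $(\tau,\zeta)$, where $1\le\tau\le N_0$ and $\zeta$ is an assignment of bits with $\zeta_I=z_I$ whenever $t(I)\le\tau$. The functions are
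\[f_t(\tau,\zeta)=1+\alpha\,\mathbf 1[t\le\tau]\sum_{I\ni t}\zeta_I\ \in[1,1+h\alpha].\]

\begin{lemma}[Offline size]\label{lem:offline}
There is a constant $C_1=C_1(p)\ge2$ such that each of these families has offline size $D_0/\delta^p$, where $D_0=C_1k\eps^p/h^{p-1}$.
\end{lemma}
\begin{proof}
Scale the weights $w$ to have total $1$. Then $F_w\ge1$, so additive error $\delta$ suffices. Put $\theta=\delta/\alpha$. If $\theta\ge h$, any one item of the support with weight $1$ is a sparsifier, and $1\le D_0/\delta^p$. So assume $\theta<h$.

Let $g(t)=\alpha\sum_{I\ni t}z_I$. Cut the items, in order, into $m$ consecutive pieces of weight $1/m$, splitting items where necessary. Replace each piece by at most two of its items, preserving its weight and its weighted sum of $g$. Call the result $w'$. A boundary between two consecutive items is straddled by at most one piece. So $w'$ preserves the weight of every interval up to $2/m$, and every prefix sum of $g$ up to $h\alpha/m$.

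For a query $(\tau,\zeta)$, call a block \emph{open} if $\min I\le\tau<t(I)$. Then
\[f_t(\tau,\zeta)=1+\mathbf 1[t\le\tau]\,g(t)+\alpha\sum_{I\text{ open}}(\zeta_I-z_I)\,\mathbf 1[t\in I,\ t\le\tau].\]
The \emph{lag} $(\tau-\max I)/|I|$ of an open block lies in $(-1,k)$. Put
\[i=\max\{0,\lfloor\theta/4\rfloor-1\},\qquad k'=\max\{1,k2^{-i}\}.\]

At most $h(k'+2)\le3hk'$ open blocks have lag less than $k'$. Together with the term containing $g$, they cause error at most $7\alpha hk'/m$. This is at most $\delta/2$ for $m=\lceil14hk'/\theta\rceil$.

If $i=0$, there are no other open blocks. Otherwise, suppose that $t$ lies in an open block of length $2^j$ and lag at least $k'$. Then $k'2^j\le\tau-t<2k\,2^j$, which holds for at most $i+1$ values of $j$. Since $w$ and $w'$ both have total weight $1$, these blocks cause error at most $2\alpha(i+1)\le\delta/2$.

Thus $w'$ is a $\delta$-sparsifier with at most $2m\le30hk'/\theta$ items. We have $2^{-i}\le4\cdot2^{-\theta/4}=O_p(\theta^{1-p})$, and $1\le k\theta^{1-p}$ because $\theta^{p-1}\le h^{p-1}\le k$. Hence $k'=O_p(k\theta^{1-p})$. The size is therefore $O_p(hk\theta^{-p})=O_p(k\eps^ph^{1-p}\delta^{-p})$.
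\end{proof}

We will use $R\ge1$ copies of this construction, each with its own bits. A query names one copy and a query of that copy, and the items of all other copies have value $0$ on it. Sparsifying each copy separately shows that the offline size is $RD_0/\delta^p$. The $R$ streams are interleaved in round-robin order.

\subsection{Hidden Blocks}
Fix the coins of a black-box algorithm with $K$ cells, and run it on this stream. A block $I$ is \emph{exposed} if one of its items is in a cell when item $t(I)$ of its copy arrives. Otherwise it is \emph{hidden}.

\begin{lemma}[Indistinguishability]\label{lem:indist}
Changing the bits of hidden blocks does not change the run.
\end{lemma}
\begin{proof}
Suppose that a copy has received $t$ items. On its stored items, a query $(\tau,\zeta)$ with $\tau>t$ has the same values as the query $(t,\zeta)$. So only queries with $\tau\le t$ matter for the trace. Their values on the stored items are constrained only by the bits of blocks $I$ that contain a stored item and have $t(I)\le t$. Such an item arrived before time $t(I)$ and has been in a cell ever since, so $I$ has already been exposed. By induction on time, the algorithm sees the same traces and makes the same decisions.
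\end{proof}

\begin{lemma}[Many blocks are hidden]\label{lem:hidden}
Suppose that $K\le Rhk/16$ and that the run does not abort. Then for at least $R/2$ copies, there is a setting of the hidden bits of that copy under which the output is wrong, whatever the hidden bits of the other copies are.
\end{lemma}
\begin{proof}
For an item $e$, let $a_e$ be the number of later arrivals in its own copy during which $e$ is in a cell. Then $e$ occupies a cell during at least $Ra_e$ arrivals of the whole stream. There are $RN_0$ arrivals, so $\sum_ea_e\le KN_0$.

If $e$ exposes a block $I$, then $|I|\le a_e/k$. The blocks containing $e$ have distinct powers of two as their lengths. So the blocks exposed by $e$ have total length at most $2a_e/k$. Over all copies, the exposed length is at most $2KN_0/k\le Rhn_0/4$. Hence in at least $R/2$ copies the hidden blocks have total length at least $hn_0/2$.

In such a copy, consider the query $(N_0,z)$, whose true value is $N_0+\alpha\sum_I|I|z_I\le3n_0$. Setting all hidden bits to $1$ rather than $0$ raises this value by at least $\alpha hn_0/2=8\eps n_0$. By Lemma~\ref{lem:indist}, the output is the same under both settings. Its value on the query is also the same, since every block that contains an output item is exposed. One number cannot be within $3\eps n_0$ of both true values.
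\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For part~1, take $R=1$ and $k=\lfloor Dh^{p-1}/(C_1\eps^p)\rfloor$. If $D\ge2C_1$, then $k\ge h^{p-1}/\eps^p$, $D_0\le D$ and $N_0\le2^hK_0$. Suppose that $K\le hk/16$. Take $z=0$, and take coins for which the algorithm does not abort. By Lemma~\ref{lem:hidden}, the same coins give a wrong answer for some $z$, which contradicts zero error. Hence $K>hk/16\ge K_0/(32C_1)$.

For part~2, take $R=\lfloor D/(2C_1)\rfloor$ and $k=\lfloor2h^{p-1}/\eps^p\rfloor$. Then $RD_0\le D$, and the stream has $RN_0\le2^hK_0$ items. Since $N_0\le2^{h+2}(h/\eps)^p$, the assumption on $\log\log D$ gives $R\ge2^{N_0+2}$ when $C$ is large enough.

Suppose that $K\le Rhk/16$, and choose all bits uniformly at random. Condition on the coins, the set of exposed blocks and their bits. By Lemma~\ref{lem:indist}, the run is now fixed and the hidden bits are independent and uniform. An aborted run is a failure. Otherwise, each of the copies given by Lemma~\ref{lem:hidden} independently receives its bad setting with probability at least $2^{-N_0}$. So the algorithm succeeds with probability at most
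\[(1-2^{-N_0})^{R/2}\le e^{-2}<\frac12.\]
By averaging, its success probability is less than $1/2$ for some fixed family. Hence $K>Rhk/16\ge K_0/(64C_1)$.
\end{proof}

\end{document}
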